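\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\ba}{\backslash}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fcl}{fcl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\si}{si}
\newcommand{\cocl}{\cl^*}
\newenvironment{slproof}{\begin{proof}[Subproof]}{\end{proof}}
\setlist[enumerate]{label=\rm(\roman*)}

\begin{document}

\title[$N$-detachable pairs: a short route to $X$]
{$N$-detachable pairs in $3$-connected matroids: a short route to $X$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Suppose that $N$ is a $3$-connected minor of a $3$-connected matroid $M$,
  and that one can neither delete nor contract two elements of $M$ while
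  keeping both $3$-connectivity and an $N$-minor.
  In the first part of their study of this situation, Brettell, Whittle, and
  Williams found either a highly structured $3$-separating set $X$ or one of
  three particular $3$-separators.
  We give a short proof of their theorem.
  A different choice of $X$ reduces the problem to a circuit of corank three,
  and removes the need to analyse $5$-element planes or long flans.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $3$-connected matroid $M$ with a $3$-connected minor $N$.
Two elements form an \emph{$N$-detachable pair} when deleting both, or
contracting both, leaves a $3$-connected matroid with an $N$-minor.
A triangle or triad is \emph{$N$-grounded} when every way of removing two of
its elements, each by deletion or contraction, destroys all $N$-minors.
An element is \emph{doubly $N$-labelled} when its deletion and its contraction
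each retain an $N$-minor.

Our purpose is to give a short proof of the main result of Brettell, Whittle,
and Williams~\cite{paper1}, which reads as follows.
Cyclic $3$-separations are defined in Section~\ref{secprelim}, and the three
particular $3$-separators in Section~\ref{secseps}.

\begin{theorem}[{\cite[Theorem~7.4]{paper1}}]
  \label{main}
  Let $N$ be a $3$-connected minor, with $|E(N)|\ge4$, of a $3$-connected
  matroid $M$ whose triangles and triads are all $N$-grounded.
  Let $d\in E(M)$ be such that $M\ba d$ is $3$-connected, and let
  $(Y,\{d'\},Z)$ be a cyclic $3$-separation of $M\ba d$ such that $|Y|\ge4$
  and $M\ba d\ba d'$ has an $N$-minor with $|Y\cap E(N)|\le1$.
  If $M$ has no $N$-detachable pairs, then some $X\subseteq Y$ with
  $|X|\ge4$ is $3$-separating in $M\ba d$ and satisfies one of the following.
  \begin{enumerate}[label=\rm(\alph*)]
    \item For some $c\in\cocl_{M\ba d}(X)-X$, the set $X\cup\{c,d\}$ is an
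      elongated-quad or skew-whiff $3$-separator of $M$, or a twisted
      cube-like $3$-separator of $M^*$.
    \item For all $x\in X$,
      \begin{enumerate}[label=\rm(\Roman*)]
        \item $\co(M\ba d\ba x)$ is $3$-connected,
        \item $M\ba d/x$ is $3$-connected, and
        \item $x$ is doubly $N$-labelled in $M\ba d$.
      \end{enumerate}
  \end{enumerate}
\end{theorem}

\subsection*{Background and motivation}
Detachable pairs were studied, without a minor, by Williams~\cite{williams},
and that line of work was extended by Brettell, Semple, and Toft~\cite{bst}.
The version that keeps a minor is a tool for bounding the size of excluded
minors.
It is announced as \cite[Theorem~1.1]{paper1}, and its proof runs through three
papers~\cite{paper1,paper2,paper3}.
Theorem~\ref{main} is the result established in the first of these, and is the
starting point of the second.
We do not revisit the work done in the second and third papers.

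The only earlier proof of Theorem~\ref{main} that we know is the original one.
There, $X$ is a minimal $3$-separating subset of $Y$ with at least four
elements, and three configurations have to be examined.
A $4$-element cosegment calls for a study of $5$-element planes
\cite[Section~4 and Lemma~7.1]{paper1}.
Two intersecting triads are treated in \cite[Lemmas~7.2 and~7.3]{paper1}.
Finally, a $4$-element circuit containing a triad is extended to a maximal
flan, with separate arguments for flans with five, six, and at least seven
elements \cite[Section~6]{paper1}.

We instead take $X$ minimal subject to being dependent, $3$-separating, and
\emph{not coclosed} in $M\ba d$.
As $X$ is dependent, it is not a cosegment, and the first configuration
disappears.
Indeed, either (b) holds or $X$ is a circuit of corank three.
As $X$ is not coclosed, one rank inequality then shows that this circuit has
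four elements, which disposes of the second configuration.
For the third, we work with five elements of $M\ba d$, regardless of whether
they extend to a longer flan.
Most of the connectivity that we need there comes from reaching a single minor
in several ways.

Several ingredients are borrowed.
Uncrossing against an extremal vertical $3$-separation is a standard method;
Hall and Mayhew~\cite{hm} use it to reach a side of rank three, and it is also
used in the study of elastic elements~\cite{elastic}.
Lemma~\ref{corankthree} is a variant, for sets, of the dual of a lemma of
Brettell and Semple~\cite{bs} (see \cite[Lemma~2.12]{paper1}), and
Lemma~\ref{sides} plays the role of their lemma on doubly $N$-labelled elements
(see \cite[Lemma~2.18]{paper1}).
From \cite{paper1} we take label switching, the use of $4$-element circuits
through $d$, and most of the pairs tested in Section~\ref{secflans}.
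In particular, the rank count and the endgame of that section are modelled on
\cite[Propositions~6.3 and~6.4]{paper1}.
No result of \cite{paper1,paper2,paper3} is assumed.

\subsection*{The structure of this paper}
After the preliminaries, Section~\ref{secpairs} records what the absence of
$N$-detachable pairs forces.
Section~\ref{seccircuits} deals with large circuits of corank three.
The particular $3$-separators are defined in Section~\ref{secseps} and obtained
from $4$-element circuits in Section~\ref{secflans}.
We choose $X$, and finish the proof, in Section~\ref{secX}.

\section{Preliminaries}
\label{secprelim}

Undefined terms are as in Oxley~\cite{oxley}.
We omit braces from singletons, and call a $k$-element circuit or cocircuit a
\emph{$k$-circuit} or \emph{$k$-cocircuit}.
\emph{Orthogonality} is the fact that no circuit meets a cocircuit in just one
element.
If a circuit meets a cocircuit in exactly three elements, then the matroid is
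non-binary, and so has a $U_{2,4}$-minor \cite[Section~9.1]{oxley}.

\subsection*{Connectivity}
In a matroid with ground set $E$, we write
\[
  \sqcap(U,V)=r(U)+r(V)-r(U\cup V)
\]
and
\[
  \lambda(U)=\sqcap(U,E-U)=r(U)+r^*(U)-|U|.
\]
The set $U$ is \emph{$k$-separating} if $\lambda(U)<k$.
In a $3$-connected matroid, if $U$ and $V$ are $3$-separating and
$|E-(U\cup V)|\ge2$, then submodularity shows that $U\cap V$ is $3$-separating.
This is called \emph{uncrossing}.

A \emph{vertical $3$-separation} of a $3$-connected matroid is a partition
$(U,\{z\},V)$ in which $U$ and $V$ are $3$-separating sets of rank at least
three, and $z\in\cl(U)\cap\cl(V)$.
A \emph{cyclic $3$-separation} is a vertical $3$-separation of the dual; both
$U$ and $V$ are then dependent.
We use three standard results.

\begin{lemma}[{Whittle~\cite[Lemma~3.5]{whittle}}]
  \label{vertical}
  For an element $z$ of a $3$-connected matroid $K$, the matroid $\si(K/z)$
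  fails to be $3$-connected if and only if $K$ has a vertical $3$-separation
  $(U,\{z\},V)$.
\end{lemma}

\begin{lemma}[Bixby~\cite{bixby}]
  \label{bixby}
  For an element $z$ of a $3$-connected matroid $K$, at least one of
  $\si(K/z)$ and $\co(K\ba z)$ is $3$-connected.
\end{lemma}

\begin{lemma}[{\cite[Proposition~8.2.7]{oxley}}]
  \label{extend}
  If $K\ba z$ is $3$-connected and $z$ is not a loop, a coloop, or in a
  parallel pair of $K$, then $K$ is $3$-connected.
\end{lemma}

\begin{lemma}
  \label{corankthree}
  Let $X$ be a circuit of corank three in a $3$-connected matroid $K$.
  Suppose that $C\subseteq\cocl(X-C)$ and $|E(K)-(X\cup C)|\ge3$.
  If $(U,V)$ is a partition of $E(K/C)$ with $\lambda_{K/C}(U)\le1$, then
  $|U|\le2$ or $|V|\le2$.
\end{lemma}
\begin{proof}
  Suppose that $|U|,|V|\ge3$.
  We have $r^*(X-C)=r^*(X\cup C)=3$ and $r^*(U)+r^*(V)\le r^*(K)+1$.
  As $|X-C|\ge3$, we may assume that $|V\cap X|\ge2$.
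  Then $r^*(V\cup X\cup C)\le r^*(V)+1$.
  The set $U$ meets $X$, for otherwise $C\subseteq\cocl(V)$ and
  $\lambda_K(U)\le1$.
  Since $X$ is a circuit, it follows that $r^*(U-X)\le r^*(U)-1$.
  Hence $\lambda_K(U-X)\le1$, so $|U-X|\le1$.
  Now $|U\cap X|\ge2$, and the same argument gives $|V-X|\le1$.
  Thus $|E(K)-(X\cup C)|\le2$; a contradiction.
\end{proof}

\subsection*{Full closure}
The \emph{full closure} $\fcl(U)$ is the smallest set containing $U$ that is
both closed and coclosed.
It can be reached from $U$ by adding one element at a time, each in the closure
or coclosure of the current set.

\begin{lemma}
  \label{twotriads}
  Let $K$ have triads $\{z,a,a'\}$ and $\{z,b,b'\}$, and a $4$-circuit
  $\{z,a,b,y\}$.
  For each partition $(U,V)$ of $E(K)$, one of $\fcl(U)$ and $\fcl(V)$ contains
  all three of these sets.
\end{lemma}
\begin{proof}
  Each triad lies in $\cocl(U)$ or $\cocl(V)$.
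  If both lie in the same one, the result is immediate.
  Otherwise, by symmetry, $y\in U$ and $\{z,a,a'\}\subseteq\cocl(U)$.
  Then $\fcl(U)$ contains $b$, and therefore $b'$.
\end{proof}

\subsection*{Retaining an $N$-minor}
Let $N$ be $3$-connected with $|E(N)|\ge4$.
An \emph{$N$-minor} is a minor isomorphic to $N$, and we also write $E(N)$ for
the ground set of the copy under discussion.
An element or set is \emph{$N$-deletable}, or \emph{$N$-contractible}, if its
deletion, or contraction respectively, retains an $N$-minor.
As $N$ is simple and cosimple, in a matroid with an $N$-minor each element of a
parallel pair is $N$-deletable, and each element of a series pair is
$N$-contractible.

Let $C$ and $D$ be disjoint sets in a matroid $K$.
If $e\in D$ is parallel in $K/C$ to some $f\notin D$, then
$K/C\ba D\cong K/C\ba((D-e)\cup f)$.
We refer to this, and to its dual, as \emph{switching} $e$ and $f$.

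\begin{lemma}
  \label{twosum}
  Let $(A,B)$ be a $2$-separation of a connected matroid $K$ that has an
  $N$-minor with $|A\cap E(N)|\le1$.
  Write $K$ as the $2$-sum of matroids $K_A$ and $K_B$ on $A\cup p$ and
  $B\cup p$.
  Then $K_B$ has an $N$-minor.
  So does $(K|(A'\cup B))/C$, whenever $C\subseteq A'\subseteq A$ with
  $\sqcap(C,B)=0$ and $\sqcap(A',B)=1$.
\end{lemma}
\begin{proof}
  A minor of $K$ on $B$ is $K_B\ba p$ or $K_B/p$.
  For $a\in A$, a minor of $K$ on $B\cup a$ either has $a$ as a loop or coloop,
  or is $K_B$ with $p$ relabelled as $a$.
  This proves the first assertion.
  For the second, $p\in\cl(A')-\cl(C)$ in $K_A$.
  So $(K_A|(A'\cup p))/C$ has a $U_{1,2}$-minor using $p$, and hence
  $(K|(A'\cup B))/C$ has a $K_B$-minor.
\end{proof}

\section{Pairs that are not detachable}
\label{secpairs}

From now on, $M$, $N$, $d$, and $(Y,\{d'\},Z)$ are as in Theorem~\ref{main},
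the matroid $M$ has no $N$-detachable pairs, and
\[
  H=M\ba d.
\]
Terms and symbols refer to $M$ unless we indicate otherwise.
If $x$ is $N$-contractible and $\{x,y,z\}$ is a triangle, then $M/x\ba y$ has
an $N$-minor, so this triangle is not $N$-grounded.
Thus \emph{no $N$-contractible element is in a triangle} and, dually,
\emph{no $N$-deletable element is in a triad}.

Let $A$ be the full closure of $Y$ in $H\ba d'$, and let $B=E(H\ba d')-A$.

\begin{lemma}
  \label{sides}
  The partition $(A,B)$ is a $2$-separation of $H\ba d'$, and this matroid has
  an $N$-minor with $|A\cap E(N)|\le1$. Moreover,
  \begin{enumerate}
    \item $\cl_H(Y)\subseteq A$ and $\cocl_H(Y)\subseteq A\cup d'$;
    \item $B$ is a union of circuits, and $|B|\ge|E(N)|-1\ge3$;
    \item if $C\subseteq A$ and $\sqcap(C,B)=0$, then $H/C$ has an $N$-minor;
    \item if $x$ is in a circuit contained in $A$, then $H\ba x$ has an
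      $N$-minor; and
    \item $A$ contains no triangle.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Build $A$ from $Y$ one element at a time.
  Each set that arises is $2$-separating in $H\ba d'$, so it cannot contain
  exactly two elements of the given copy of $N$.
  Hence $|A\cap E(N)|\le1$, so $|B|\ge|E(N)|-1$, and the first sentence
  follows.
  Since $A$ is closed and coclosed in $H\ba d'$, and $d'\notin\cl(Y)$, we obtain
  (i) and (ii).
  Lemma~\ref{twosum}, with $A'=A$ or $A'=A-x$, gives (iii) and (iv).
  Finally, $\sqcap(A,B)=1$, so at most one element of $A$ is in $\cl(B)$.
  The others are $N$-contractible by (iii), which proves (v).
\end{proof}

\begin{lemma}
  \label{fclpair}
  Let $D$ be an $N$-deletable pair that is contained in no $4$-cocircuit, and
  let $K=M\ba D$.
  Then $K$ is simple and cosimple, and $E(K)$ has a partition $(U,V)$ such that
  neither $\fcl_K(U)$ nor $\fcl_K(V)$ spans $D$ in $M$.
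\end{lemma}
\begin{proof}
  No triad meets $D$, so $K$ is simple and cosimple.
  Thus $\lambda_K(U)=|U|$ whenever $|U|\le2$.
  As $K$ is not $3$-connected, it has a partition $(U,V)$ with
  $\lambda_K(U)\le1$ and $|U|,|V|\ge3$.
  Adding to $U$ an element of its closure or coclosure does not increase
  $\lambda_K$, and leaves at least two, and therefore at least three, elements
  outside.
  So $\fcl_K(U)$ is one side of a $2$-separation of $K$.
  If it spans $D$, then $M$ has a $2$-separation.
  The same applies to $V$.
\end{proof}

\begin{lemma}
  \label{twoandtwo}
  Let $C$ and $D$ be disjoint pairs such that $M/C\ba D$ is $3$-connected and
  has an $N$-minor.
  Then $C$ is contained in a $4$-circuit that meets $D$, and $D$ is contained
  in a $4$-cocircuit that meets $C$.
\end{lemma}
\begin{proof}
  No triangle meets $C$, so $M/C$ is loopless.
  It is also cosimple, but it is not $3$-connected.
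  By two applications of Lemma~\ref{extend}, some parallel pair of $M/C$ meets
  $D$.
  The union of this pair with $C$ is the required circuit.
  The cocircuit is obtained dually.
\end{proof}

\section{Circuits of corank three}
\label{seccircuits}

In this section we bound the size of the circuit that will arise when
Theorem~\ref{main}(b) fails.

\begin{lemma}
  \label{goodpair}
  Let $X\subseteq Y$ be a circuit with $r^*_H(X)=3$, and let $C$ be a pair with
  $C\subseteq\cocl_H(X-C)$.
  \begin{enumerate}
    \item If $d'\notin C$, then $C$ is $N$-contractible.
    \item If $C$ is $N$-contractible, then it is contained in a $4$-circuit of
      $M$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Lemma~\ref{sides}(i), $X\cup C\subseteq A\cup d'$.
  Each element of $C$ is in $\cocl_H(X-C)$, so is a coloop of $H|(B\cup C)$.
  Thus (i) follows from Lemma~\ref{sides}(iii).
  If (ii) fails, then $M/C$ is simple.
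  So $H/C$ is simple and cosimple, and is therefore $3$-connected by
  Lemma~\ref{corankthree}.
  By Lemma~\ref{extend}, $C$ is $N$-detachable; a contradiction.
\end{proof}

\begin{proposition}
  \label{large}
  Let $X\subseteq Y$ be a circuit with $r_H^*(X)=3$ that is closed, but not
  coclosed, in $H$.
  Suppose that $X$ is the union of two intersecting sets, each of corank at most
  two in $H$.
  Then $|X|\le4$.
\end{proposition}
\begin{proof}
  Suppose that $|X|\ge5$.
  If one of the two sets has at least four elements, choose distinct
  $a_1,a_2,b_1,b_2$ in it.
  Otherwise the two sets are triads of $H$, which we label $\{a_1,a_2,u\}$ and
  $\{b_1,b_2,u\}$.
  In either case, $\{a_i,b_j\}\subseteq\cocl_H(X-\{a_i,b_j\})$ for all
  $i,j\in\{1,2\}$.
  By Lemma~\ref{goodpair}, some $4$-circuit $C_{ij}$ contains $\{a_i,b_j\}$.
  If $d\notin C_{ij}$, then orthogonality in $H$ gives $|C_{ij}\cap X|\ge3$.
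  As $X$ is closed in $H$, the circuit $C_{ij}$ is then a proper subset of $X$;
  a contradiction.
  So $C_{ij}=\{d,a_i,b_j,v_{ij}\}$ for some $v_{ij}$.

  Suppose that $d\in\cl(X)$.
  Then each triple $C_{ij}-d$ lies in $X$.
  By circuit elimination, any two distinct such triples have union $X$.
  As $3(|X|-3)>|X|$, there are at most two distinct triples.
  A triple contains at most two of the four pairs $\{a_i,b_j\}$.
  So there are two triples, each containing two of these pairs, and their union
  is $\{a_1,a_2,b_1,b_2\}\ne X$; a contradiction.

  Hence $d\notin\cl(X)$, so $\{d,a_1,a_2,b_1,b_2\}$ is independent, and each
  $v_{ij}$ lies in $W=E(H)-X$.
  Any three of the pairs $\{a_i,b_j\}$ form a path through $a_1,a_2,b_1,b_2$.
  So any three of the $v_{ij}$, together with $d$ and $a_1$, span a set of rank
  five.
  Thus the $v_{ij}$ are distinct, and any three are independent.
  Let $c\in\cocl_H(X)-X$.
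  Three of the $v_{ij}$ lie in $W-c$, so $\sqcap(X\cup d,W-c)\ge3$.
  But $c\notin\cl(W-c)$, so
  \[
    \sqcap(X\cup d,W-c)\le\sqcap(X,W-c)+1=\lambda_H(X)=2;
  \]
  a contradiction.
\end{proof}

\section{Particular $3$-separators}
\label{secseps}

Let $P$ be a $6$-element set with $r(P)=r^*(P)=4$ that is both a union of
circuits and a union of cocircuits.
Then $\lambda(P)=2$, and $(M|P)^*$ is a loopless matroid of rank two.
The parallel classes of this matroid are the sets $P-C$, where $C$ is a circuit
contained in $P$.
They form the \emph{circuit partition} of $P$.
The \emph{cocircuit partition} is defined dually.
The following is obtained from the definitions in \cite[Section~5]{paper1} by
complementing the circuits and cocircuits specified there.

\begin{definition}
  \label{defseps}
  Suppose that $P$ has cocircuit partition
  $\{x_1,x_2\}$, $\{y_1,y_2\}$, $\{z_1,z_2\}$. Then $P$ is
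  \begin{enumerate}[label=\rm(\alph*)]
    \item an \emph{elongated-quad $3$-separator of $M$} if its circuit partition
      is $\{x_1,y_1\}$, $\{x_2,y_2\}$, $\{z_1,z_2\}$;
    \item a \emph{twisted cube-like $3$-separator of $M^*$} if its circuit
      partition is $\{x_1,y_1\}$, $\{x_2,y_2\}$, $\{z_1\}$, $\{z_2\}$; and
    \item a \emph{skew-whiff $3$-separator of $M$} if its circuit partition is
      $\{x_1,y_2\}$, $\{y_1,z_2\}$, $\{z_1,x_2\}$.
  \end{enumerate}
  In all three cases the partitions are taken in $M$.
\end{definition}

\section{A $5$-element flan}
\label{secflans}

We turn to $4$-element circuits.
The set $X\cup c$ below is a flan of $H$ in the sense of \cite{paper1}, but it
need not be a maximal one.

\begin{proposition}
  \label{flan}
  Let $X=\{s_1,s_2,u,t\}\subseteq Y$ be a $4$-circuit that is closed in $H$.
  Suppose that $S=\{s_1,s_2,u\}$ and $T=\{u,t,c\}$ are triads of $H$, where
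  $c\notin X$.
  Then $X\cup\{c,d\}$ is one of the $3$-separators of
  Definition~\ref{defseps}.
\end{proposition}
\begin{proof}
  Let $F=X\cup c$ and $P=F\cup d$.
  We have $r(F)=4$ and $\lambda_H(F)\ge2$, so $r_H^*(X)=r^*_H(F)=3$ and
  $r^*(P)=4$.
  By Lemma~\ref{sides}(i), the set $\cocl(P)=\cocl_H(X)\cup d$ is disjoint from
  $B$.
  The triads $S$ and $T$ show that no element of $X$ is in $\cl(B)$, so each is
  $N$-contractible.

  By Lemma~\ref{sides}(iv), $H\ba u$ has an $N$-minor.
  So $u$ is in no triad of $M$, and hence $S\cup d$ and $T\cup d$ are
  cocircuits.
  Since $\{s_1,s_2\}$ and $\{t,c\}$ are series pairs of $H\ba u$, the matroid
  \[
    M_0=M/\{s_1,c\}\ba\{u,d\}\cong M/\{s_2,c\}\ba\{u,d\}
  \]
  has an $N$-minor.
  In particular, $c$ is also $N$-contractible, so no triangle meets $F$.

  For $i\in\{1,2\}$, Lemma~\ref{goodpair}(ii) gives a $4$-circuit containing
  $\{s_i,c\}$.
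  Every such circuit meets $\{u,d\}$, since otherwise orthogonality forces it to
  be the independent set $\{s_1,s_2,t,c\}$.
  Choose such a circuit
  \[
    C_i=\{s_i,c,e_i,g_i\},
  \]
  with $e_i=u$ if possible, and $e_i=d$ otherwise.
  Most of the work lies in showing that $C_1\cup C_2\subseteq P$.
  We begin with three observations.

  \begin{sublemma}
    \label{room}
    $|B|\ge4$. Hence no set that contains $F$ and at most two elements of $B$ is
    $2$-separating in $M$ or in $H$.
  \end{sublemma}
  \begin{slproof}
    Otherwise $B$ is a triangle and $N\cong U_{2,4}$, by Lemma~\ref{sides}(ii).
    Let $z\in B$.
    In $H/z$, the circuit $X$ meets the cocircuit $S$ in three elements.
    So $z$ is $N$-contractible; a contradiction.
  \end{slproof}

  \begin{sublemma}
    \label{notclosed}
    If $F$ is not closed in $H$, then $M_0$ is $3$-connected.
  \end{sublemma}
  \begin{slproof}
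    Let $w\in\cl_H(F)-F$ and $K=H/\{s_1,c\}$.
    Then $K$ is loopless and cosimple, and each of its parallel pairs contains
    $u$.
    So $M_0=K\ba u$ is simple.
    Let $(U,V)$ be a $1$- or $2$-separation of $M_0$, where $U$ contains two
    elements of $\{s_2,t,w\}$.
    As $r_K(\{s_2,t,w,u\})=2$, the set $U$ spans $u$ in $K$, so
    $\lambda_K(V)=\lambda_{M_0}(V)$.
    By Lemma~\ref{corankthree}, $|V|\le2$.
    But then $V$ is independent and coindependent in $K$, so
    $\lambda_K(V)=|V|$; a contradiction.
  \end{slproof}

  \begin{sublemma}
    \label{gs}
    If $d\notin\cl(F)$, then $g_1$ and $g_2$ are distinct and not in $P$.
    If $F$ is closed in $H$ and some $g_i$ is not in $P$, then $d\notin\cl(F)$
    and $e_1=e_2=d$.
  \end{sublemma}
  \begin{slproof}
    If $d\notin\cl(F)$, then $X$ is the only circuit in $P$, so
    $g_1,g_2\notin P$.
    If also $g_1=g_2$, then eliminating this element from $C_1$ and $C_2$ gives
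    a circuit in $P-t$; a contradiction.
    If $F$ is closed in $H$ and $g_i\notin P$, then $e_i\notin\cl(F)$, so
    $e_i=d$.
    By the first part, the same applies to the other index.
  \end{slproof}

  The next claim is the main step.

  \begin{sublemma}
    \label{switches}
    If $g_i\notin\cocl(P)$, then there is an $N$-contractible element
    $h_i\in\cl(P)-(P\cup g_i)$ such that $M$ has the cocircuit
    \[
      D_i=\begin{cases}
        \{u,s_i,g_i,h_i\} & \text{if $e_i=d$,}\\
        \{d,c,g_i,h_i\}   & \text{if $e_i=u$.}
      \end{cases}
    \]
  \end{sublemma}
  \begin{slproof}
    We may assume that $i=1$. Let $\{e_1,e'\}=\{u,d\}$.
    Switching $e_1$ and $g_1$ gives $M_0\cong M/\{s_1,c\}\ba\{e',g_1\}$.
    We claim that $\{e',g_1\}$ lies in a $4$-cocircuit.
    If $F$ is not closed in $H$, this follows from \ref{notclosed} and
    Lemma~\ref{twoandtwo}.
    So suppose that $F$ is closed in $H$ and the claim fails.
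    By \ref{gs}, $e'=u$, and the cosimple matroid $M\ba\{u,g_1\}$ has triads
    $\{d,s_2,s_1\}$ and $\{d,c,t\}$, and the circuit $C_2=\{d,s_2,c,g_2\}$.
    By Lemma~\ref{twotriads}, each partition of its ground set into two parts
    has a part whose full closure contains $P-u$.
    As $P-u$ spans $\{u,g_1\}$, this contradicts Lemma~\ref{fclpair}.

    Since $g_1\notin\cocl(P)$, the cocircuit just found has the form
    $D_1=\{e',g_1,y,h_1\}$ with $h_1\notin P$.
    By orthogonality with $C_1$, we have $y\in\{s_1,c,e_1\}$.
    By orthogonality with $X$, we have $y=s_1$ if $e'=u$, and $y=c$ if $e'=d$.
    So $D_1$ has the stated form.

    Let $\{y,y'\}=\{s_1,c\}$.
    Switching $y$ and $h_1$ gives
    \begin{equation}
      \label{second}
      M_0\cong M/\{y',h_1\}\ba\{e',g_1\},
    \end{equation}
    so $\{y',h_1\}$ is $N$-contractible.
    We claim that this pair lies in a $4$-circuit $C$.
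    If not, then, as before, $F$ is closed in $H$ and $e_1=e_2=d$.
    So $y'=c$, and $h_1\ne g_2$ by orthogonality of $D_1$ with $C_2$.
    The simple matroid $M/\{c,h_1\}$ has triangles $\{d,s_1,g_1\}$ and
    $\{d,s_2,g_2\}$, and the cocircuit $\{d,s_1,s_2,u\}$.
    By the dual of Lemma~\ref{twotriads}, each partition of its ground set into
    two parts has a part whose full closure contains these three sets, and
    hence also $t$.
    This full closure cospans $c$ and $h_1$ in $M$, because of $T\cup d$ and
    $D_1$.
    That contradicts the dual of Lemma~\ref{fclpair}, so $C$ exists.

    Suppose that $h_1\notin\cl(P)$. Then $|C\cap\cl(P)|\le2$.
    As $D_1-h_1\subseteq\cl(P)$ and $y'\notin D_1$, orthogonality gives
    $C\cap\cl(P)=\{y',x\}$ for some $x\in D_1$.
    By orthogonality with $S\cup d$ and $T\cup d$, the pair $(y',x)$ is
    $(s_1,s_2)$ or $(c,t)$.
    But neither $s_2$ nor $t$ is in $D_1$.
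    So $h_1\in\cl(P)$.
  \end{slproof}

  \begin{sublemma}
    \label{closed}
    If $d\notin\cl(F)$, then $g_1,g_2\notin\cocl(P)$, and $F$ is closed in $H$.
  \end{sublemma}
  \begin{slproof}
    By \ref{gs}, $g_1$ and $g_2$ are distinct elements of $\cl(P)-P$.
    Suppose that $g_1\in\cocl(P)$, so $g_1\notin B$.
    If $g_2\in\cocl(P)$, let $U=P\cup\{g_1,g_2\}$.
    Otherwise, let $U=P\cup\{g_1,g_2,h_2\}$, noting that $h_2\notin\cocl(P)$
    because of $D_2$.
    In either case $r(U)=5$ and $r^*(U)\le|U|-4$, contradicting \ref{room}.
    By symmetry, $g_1,g_2\notin\cocl(P)$, so both $D_1$ and $D_2$ exist.

    If $e_1=e_2=u$, then $h_1=g_2$, by orthogonality of $D_1$ with $C_2$.
    The $7$-element set $F\cup\{g_1,g_2\}$ then has rank four and corank at most
    four in $H$, contradicting \ref{room}.
    So we may assume that $e_1=d$.
    Then $g_1\notin\cl(F)$ and $D_1=\{u,s_1,g_1,h_1\}$.

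    Suppose that $w\in\cl_H(F)-F$, and consider the circuit contained in
    $\{s_1,s_2,t,c,w\}$.
    It contains $w$; it contains $c$, as $X$ is closed in $H$; and it is not a
    triangle.
    By orthogonality with $T\cup d$ and $S\cup d$, it is the whole set.
    Orthogonality with $D_1$ now gives $h_1=w$.

    By \eqref{second}, \ref{notclosed}, and Lemma~\ref{twoandtwo}, some
    $4$-circuit contains $\{c,w\}$ and meets $\{u,g_1\}$.
    By orthogonality with $S\cup d$ and $T\cup d$, it is $\{c,w,g_1,t\}$, or
    $\{c,w,u,x\}$ with $x\in\{s_1,s_2,d\}$.
    As $g_1,d\notin\cl(F)$, and we could not choose $e_1=u$, it is
    $\{c,w,u,s_2\}$.
    Switching $u$ and $s_2$ gives $M_0\cong M/\{c,w\}\ba\{s_2,g_1\}$.
    By Lemma~\ref{twoandtwo} again, some $4$-cocircuit contains $\{s_2,g_1\}$ and
    meets $\{c,w\}$.
    It also meets $X-s_2$, so, as $g_1\notin\cocl(P)$, it contains $w$ rather
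    than $c$.
    By orthogonality with $C_1$, it is $\{s_1,s_2,g_1,w\}$.
    Eliminating $w$ from this cocircuit and $D_1$ gives a cocircuit in
    $S\cup g_1$.
    Since $S$ is not a triad of $M$, we deduce that $g_1\in\cocl(P)$; a
    contradiction.
  \end{slproof}

  \begin{sublemma}
    \label{spanned}
    $d\in\cl(F)$.
  \end{sublemma}
  \begin{slproof}
    Suppose not.
    By \ref{gs}--\ref{closed}, $F$ is closed in $H$, and for $i\in\{1,2\}$ we
    have $C_i=\{s_i,c,d,g_i\}$ and $D_i=\{u,s_i,g_i,h_i\}$.
    By orthogonality, $h_1\ne g_2$ and $h_2\ne g_1$.
    Let $U=P\cup\{g_1,g_2,h_1,h_2\}$.
    Then $r(U)=5$ and $g_1,g_2\in\cocl(P\cup\{h_1,h_2\})$, so $r^*(U)\le|U|-4$.
    Hence $\lambda(U)\le1$, and $|E(M)-U|\le1$.

    It remains to exclude these small matroids.
    We have $r(M)=5$, so the set $R=E(M)-P$ has rank three and at most five
    elements.
    If $|R|=5$, then $R-D_1$ is a triangle containing $g_2$.
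    By orthogonality with $D_2$, this triangle contains the $N$-contractible
    element $h_2$; a contradiction.
    So, by \ref{room}, $|R|=4$ and $R=B$, whence $A=X$ and $d'=c$.
    By Lemma~\ref{sides}(ii), $B$ is a circuit.
    It is also a cocircuit of $H$, since $F$ is a hyperplane of $H$.

    Eliminating $d$ from $C_1$ and $C_2$ gives a circuit that avoids $c$, by
    orthogonality, and is not a triangle.
    So $\{s_1,s_2,g_1,g_2\}$ is a circuit.
    Apply Lemma~\ref{twosum} with $K=H\ba c$.
    The $5$-element rank-$3$ matroid $K_B$ has the triangle $\{p,g_1,g_2\}$, so
    the pair $B-\{g_1,g_2\}$ contains a cocircuit of $K_B$.
    An $N$-minor of $K_B$ omits an element of this pair, so it uses all four of
    the other elements.
    Therefore $N\cong U_{2,4}$, and $\{g_1,g_2\}$ is not a series pair of $K_B$.
    So $\{c,g_1,g_2\}$ is not a triad of $H$.

    Consider a triad of $H$ containing $g_1$.
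    By orthogonality, it meets $B$ at least twice, so avoids $X$, and so contains
    $g_2$.
    It is not contained in the cocircuit $B$, so it is $\{c,g_1,g_2\}$.
    Thus no such triad exists.
    Now $X$ is a circuit and $S$ is a triad of $H\ba g_1$, so $\{d,g_1\}$ is
    $N$-deletable, and this pair is in no $4$-cocircuit.
    In $H\ba g_1$, the full closure of any two elements of $S$ contains $F$, and
    so is the whole ground set, as $B-g_1$ is independent.
    This contradicts Lemma~\ref{fclpair}.
  \end{slproof}

  We now have $r(P)=r^*(P)=4$, so \ref{room} implies that
  \begin{equation}
    \label{nomix}
    \cl(P)\cap\cocl(P)=P.
  \end{equation}
  If $g_i\notin P$, then \ref{switches} applies, and $P\cup\{g_i,h_i\}$ has rank
  four and corank at most five, contradicting \ref{room}.
  So $C_1\cup C_2\subseteq P$.
  Each $C_i$ contains $d$, as $c\notin\cl(X)$.
  Hence $P$ has circuit and cocircuit partitions.
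  The circuit partition has parts $\{c,d\}$, $P-C_1$, and $P-C_2$, the last two
  of which may coincide.
  The cocircuit partition has parts $\{s_1,s_2\}$ and $\{t,c\}$.

  \begin{sublemma}
    \label{lastpart}
    $\{u,d\}$ is a part of the cocircuit partition.
  \end{sublemma}
  \begin{slproof}
    Suppose not.
    Then the cocircuits contained in $P$ are $S\cup d$, $T\cup d$, $P-u$, and
    $P-d$.

    Let $j\in\{1,2\}$.
    We claim that $M\ba\{c,s_j\}/u$ has an $N$-minor.
    If $\sqcap(X,B)=1$, this follows from Lemma~\ref{twosum} with $K=H\ba d'$,
    $A'=X-s_j$, and $C=\{u\}$.
    Otherwise $M/X\ba d$ has an $N$-minor, by Lemma~\ref{sides}(iii).
    Every circuit in $P$ contains both or neither of $c$ and $d$, and $r(P)=4$,
    so $c$ and $d$ are parallel in $M/X$.
    Thus $M/X\ba c=M/(X-s_j)\ba\{c,s_j\}$ has an $N$-minor, proving the claim.

    The set $P-\{c,s_j\}$ is independent, as $c$ and $s_j$ are in different
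    parts of the circuit partition, so it spans $P$.
    It has corank two in $M\ba\{c,s_j\}$, so, if this matroid is cosimple, it
    lies in the coclosure of any two of its four elements.
    Lemma~\ref{fclpair} therefore gives a $4$-cocircuit containing $\{c,s_j\}$.
    This cocircuit meets $X-s_j$ and is not contained in $P$, so it is
    $\{c,s_j,x_j,z_j\}$ with $x_j\in X-s_j$ and $z_j\in\cocl(P)-P$.
    Note that $\{u,z_j\}\subseteq\cocl_H(X-u)$.

    Next we show that $\{u,z_j\}$ is $N$-contractible for some $j$.
    By Lemma~\ref{goodpair}(i), we may assume that $z_1=z_2=d'$.
    If $x_1=x_2=u$, then eliminating $d'$ gives a cocircuit in $S\cup c$; a
    contradiction.
    So $x_j\ne u$ for some $j$.
    Then $\{x_j,z_j\}$ is a series pair of $M\ba\{c,s_j\}/u$, and $\{u,z_j\}$ is
    indeed $N$-contractible.

    By Lemma~\ref{goodpair}(ii), this pair lies in a $4$-circuit $C$.
    By \eqref{nomix}, $z_j\notin\cl(P)$, so $|C\cap P|\le2$.
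    Then $C$ meets $P-d$ or $P-u$ in exactly one element, unless
    $C\cap P=\{u\}$, in which case it meets $S\cup d$ in exactly one element.
    Each possibility contradicts orthogonality.
  \end{slproof}

  So the cocircuit partition is $\{t,c\}$, $\{u,d\}$, $\{s_1,s_2\}$.
  Each $P-C_i$ is a pair contained in $X-s_i$.
  If one of these is $\{u,t\}$, then Definition~\ref{defseps}(a) or (b) applies,
  according to whether or not $\{s_1,s_2\}$ is a part of the circuit partition.
  Otherwise, up to swapping $s_1$ and $s_2$, the circuit partition is
  $\{c,d\}$, $\{u,s_1\}$, $\{s_2,t\}$, and Definition~\ref{defseps}(c) applies.
\end{proof}

\section{Choosing the $3$-separating set $X$}
\label{secX}

The set $Y$ is dependent, $3$-separating, and not coclosed in $H$.
Theorem~\ref{main} is therefore a consequence of the following.

\begin{theorem}
  \label{choice}
  Let $X$ be a minimal subset of $Y$ that is dependent, $3$-separating, and not
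  coclosed in $H$.
  Then $|X|\ge4$, and $X$ satisfies {\rm(a)} or {\rm(b)} of Theorem~\ref{main}.
\end{theorem}
\begin{proof}
  In this proof, all terms and symbols refer to $H$.
  Let $W=E(H)-X$.
  Then $W$ contains $B\cup d'$, which has at least four elements, and has rank
  at least three since $d'\in\cocl(Y)$.

  \begin{sublemma}
    \label{minimal}
    Each $3$-separating set $U\subseteq X$ is either a union of circuits, or
    independent with $r^*(U)\le2$.
  \end{sublemma}
  \begin{slproof}
    We may assume that $|U|\ge3$, and that $x\notin\cl(U-x)$ for some $x\in U$.
    Then $2\le\lambda(U-x)=\lambda(U)-r^*(U)+r^*(U-x)$.
    So $U-x$ is $3$-separating and $x\in\cocl(U-x)$.
    By the minimality of $X$, the set $U-x$ is independent.
    Hence so is $U$, and $r^*(U)=\lambda(U)\le2$.
  \end{slproof}

  In particular, $X$ is a union of circuits.
  By Lemma~\ref{sides}(iv) and (v), each element of $X$ is $N$-deletable in $H$,
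  and $|X|\ge4$.

  \begin{sublemma}
    \label{guts}
    If $U\subseteq X$ is $3$-separating and $w\in\cl(U)-U$, then $w$ is in a
    triad that meets $U$ in exactly one element.
  \end{sublemma}
  \begin{slproof}
    By Lemma~\ref{sides}, $U\cup w\subseteq A$, the matroid $H\ba w$ has an
    $N$-minor, and $U\cup w$ contains no triangle, so $r(U)\ge3$.
    The set $V=E(H)-(U\cup w)$ contains $B\cup d'$.
    It spans $w$, for otherwise $\lambda(V)\le1$.
    So $(U,\{w\},V)$ is a vertical $3$-separation, and $\co(H\ba w)$ is
    $3$-connected by Lemmas~\ref{vertical} and~\ref{bixby}.
    Since $\{d,w\}$ is not an $N$-detachable pair of $M$, the element $w$ is in a
    triad.
    By orthogonality, this triad meets both $U$ and $V$.
  \end{slproof}

  No triad meets a union of circuits in exactly one element, so $X$ is closed.

  Let $x\in X$.
  If $x\in\cl(W)$, then $(X-x,W)$ is a $2$-separation of $H/x$.
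  If $x\notin\cl(W)$, then $H/x$ has an $N$-minor, by Lemma~\ref{sides}(iii).
  Thus (II) implies (III), and we may assume that (I) or (II) fails for some
  $x\in X$.

  \begin{sublemma}
    \label{twolines}
    $X$ is the union of two intersecting sets of corank at most two.
  \end{sublemma}
  \begin{slproof}
    Suppose first that (I) fails.
    By the dual of Lemma~\ref{vertical}, there is a cyclic $3$-separation
    $(V_1,\{x\},V_2)$, and we may assume that $|V_1\cap W|\ge2$.
    By uncrossing, $(V_2\cap X)\cup x$ is $3$-separating.
    As $x\notin\cl(V_2)$, this set is independent and has corank at most two, by
    \ref{minimal}.
    Since $V_2$ is dependent and $X$ is closed, it follows that
    $|V_2\cap W|\ge2$.
    So the same argument applies to $(V_1\cap X)\cup x$, as required.

    Now suppose that (II) fails.
    We find a $3$-separating set $U\subseteq X-x$ that spans $x$.
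    If $x\in\cl(W)$, take $U=X-x$.
    Otherwise $x$ is $N$-contractible, so is in no triangle, and
    Lemma~\ref{vertical} gives a vertical $3$-separation $(V_1,\{x\},V_2)$.
    We may assume that $|V_1\cap W|\ge2$.
    If $|V_2\cap X|\le1$, then $|V_2\cap W|\ge2$ and $|V_1\cap X|\ge2$.
    So, after swapping the sides if necessary, we also have $|V_2\cap X|\ge2$.
    Take $U=V_2\cap X$.
    By uncrossing, $\lambda(U)=\lambda(U\cup x)=2$.
    As $x\in\cl(V_1)$, we have $x\notin\cocl(U)$, and so $x\in\cl(U)$.

    By \ref{guts}, there is a triad $\{x,y,z\}$ with $y\in U$ and $z\notin U$.
    Hence $U\cup x$ is dependent, $3$-separating, and not coclosed, so it equals
    $X$.
    By orthogonality, no circuit in $U$ contains $y$, so $r^*(U)\le2$ by
    \ref{minimal}.
    The required sets are $U$ and $\{x,y\}$.
  \end{slproof}

  By \ref{twolines}, $r^*(X)\le3$, so $r(X)=|X|+2-r^*(X)\ge|X|-1$.
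  As $X$ is a union of circuits, it is a single circuit, and $r^*(X)=3$.
  Proposition~\ref{large} gives $|X|=4$.
  By \ref{twolines} again, $X=S\cup t$ for some triad $S$ and element $t$.
  Applying \ref{guts} to $S$ and $t$, we obtain a triad $\{u,t,c\}$ with
  $u\in S$ and $c\in\cocl(X)-X$.
  Now (a) holds, by Proposition~\ref{flan}.
\end{proof}

\end{document}
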